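\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\kbar}{\overline{k}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\OO{\mathcal{O}}
\newcommand\Pey{\mathrm{Peyre}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Complete intersections with too many rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

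\begin{document}

\begin{abstract}
In every dimension at least three we construct non-singular Fano complete
intersections over $\QQ$ for which Manin's conjecture with Peyre's constant
fails on every open subset. They arise from hyperelliptic Jacobians. Assuming
the Batyrev--Manin upper bound, we prove that this construction is the only
source of Zariski dense accumulation on complete intersections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the exceptional set in Manin's conjecture for
complete intersections. Throughout, $X\subset\PP^n$ is a non-singular complete
intersection of hypersurfaces of degrees $d_1,\dots,d_s\geq 2$, whose dimension
and index satisfy
$$
m=n-s\geq 3,\qquad r=n+1-(d_1+\dots+d_s)\geq 1.
$$
Thus $\omega_X^{-1}=\OO_X(r)$ and $\Pic X\cong\ZZ$. Suppose that $X$ is defined
over a number field $k$, with $X(k)\neq\emptyset$. Given an anticanonical height
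$H$ and a subset or subvariety $Z$, let $N(Z,H,B)$ be the number of $k$-points
of $Z$ with $H(x)\leq B$. In its original form, the conjecture of Manin
\cite{FMT89} and Peyre \cite{Pey95} asks for a dense open subset $U\subset X$
such that
\begin{equation}\label{con}
N(U,H,B)\sim c_{H,\Pey}B,\quad\text{as } B\to\infty,
\end{equation}
for every $H$. We call this the \emph{closed form} of the conjecture. The
\emph{thin form} \cite[\S 8]{Pey03}, \cite[Conj.~1.4]{BL} allows $U(k)$ to be
replaced by the complement of a thin set. The latter remains open for
non-singular Fano varieties, although Lehmann and Tanimoto \cite{LT26} have
recently disproved it for almost Fano varieties.

Complete intersections are the classical testing ground for \eqref{con}. The
circle method confirms it when $n$ is large in terms of the degrees
\cite{Bir62}. In the other direction, Browning and Loughran \cite{BL} call a
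proper subvariety $Y\subset X$ \emph{saturated} if
$$
0<\liminf_{B\to\infty}\frac{N(Y^\circ,H,B)}{B}<\infty
$$
for all dense open $Y^\circ\subset Y$. They prove that the closed form fails
when the saturated subvarieties are Zariski dense. They find one type of
complete intersection where this happens, namely the intersection of two
quadrics in $\PP^5$, whose lines are parametrised by an abelian surface. For a
general complete intersection of index two and any other multidegree, the
variety of lines has ample canonical bundle. The example might therefore be
taken for an accident of low dimension. We show that it is not.

\begin{theorem}\label{thm:examples}
Let $m\geq 3$ and $r\in\{1,2\}$. There is a non-singular complete intersection
$X$ over $\QQ$, of dimension $m$ and index $r$, whose saturated subvarieties are
Zariski dense over every number field $k$. In particular, given a dense open
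subset $U\subset X_k$ and $A\geq 0$, some anticanonical height $H$ satisfies
$$
\liminf_{B\to\infty}\frac{N(U,H,B)}{B}>(1+A)\,c_{H,\Pey}.
$$
\end{theorem}

The examples are explicit. Choose primes $p,q$ with $2m<p<q-1$, and let $c_j$
be the coefficient of $t^j$ in $(x_0+x_1t+\dots+x_{2m-1}t^{2m-1})^2$. For $r=2$
one may take
\begin{equation}\label{eq:explicit}
c_j+p\,c_{2m+j-1}+q\,c_{2m+j}=0,\qquad m<j<2m.
\end{equation}
For $r=1$ one adjoins a variable $z$ and the equation
$z^2=c_m+p\,c_{3m-1}+q\,c_{3m}$. These varieties belong to the following class.

\begin{definition}\label{d}
We say that $X$ is of \emph{Jacobian type} if, after a linear change of
variables over the algebraic closure, it is given either by
\begin{equation}\label{eq:jac}
\sum_{i=1}^{2m}a_i^{\,j}\xi_i^2=0,\qquad 0\leq j\leq m-2,
\end{equation}
in $\PP^{2m-1}$, with $a_1,\dots,a_{2m}$ distinct, or by \eqref{eq:jac} and one
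further quadratic equation $z^2=Q(\xi_1,\dots,\xi_{2m})$ in $\PP^{2m}$.
\end{definition}

The index is two in the first case and one in the second. The Jacobian in
question is that of the curve $w^2=\prod_i(t-a_i)$, which has genus $m-1$.

Our second result says that there is no other geometric source of accumulation.
By a \emph{minimal curve} on $X$ we mean a line if $r=2$, and a non-singular
conic if $r=1$. A \emph{covering family} is an irreducible component of the
Hilbert scheme of $X$ whose general member is a minimal curve and whose members
sweep out $X$. Heuristically, a generically finite cover $\pi:Y\to X$ can only
affect \eqref{con} if its ramification divisor $K_Y-\pi^*K_X$ fails to be big.

\begin{theorem}\label{thm:classification}
Let $X$ be defined over $\CC$.
\begin{enumerate}
\item Let $\pi:Y\to X$ be a dominant generically finite morphism of degree at
least two, with $Y$ non-singular and projective. If $K_Y-\pi^*K_X$ is not big,
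then $r\leq 2$ and $\pi$ factors rationally through the universal curve of a
covering family.
\item If $X$ is not of Jacobian type, then every covering family is of general
type.
\item If $X$ is of Jacobian type, then some covering family is dominated by the
associated Jacobian.
\end{enumerate}
\end{theorem}

Browning and Loughran \cite[Ex.~3.4]{BL} ask for a non-singular hypersurface of
degree $n-1$ whose variety of lines has a dense set of rational points. Part (2)
has the following immediate consequence.

\begin{corollary}\label{cor:hyp}
Any such hypersurface of dimension at least three would give a counter-example
to the Bombieri--Lang conjecture.
\end{corollary}

A converse to Theorem \ref{thm:examples} requires upper bounds for rational
points on auxiliary varieties. For a big and nef divisor $L$ on a non-singular
projective variety $Y$, let $a(Y,L)$ be the least real number $a$ for which
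$K_Y+aL$ is pseudo-effective. For singular $Y$ one passes to a resolution. We
use the following standard conjecture \cite{BM90}. It contains the
Bombieri--Lang conjecture, which is the case $a(Y,L)<0$.

\begin{conjecture}[Batyrev--Manin]\label{conj:BM}
Let $Y$ and $L$ be as above, over a number field, and let $\varepsilon>0$. Then
$N(Y^\circ,H_L,B)\ll B^{a(Y,L)+\varepsilon}$ for some dense open subset
$Y^\circ\subset Y$.
\end{conjecture}

\begin{theorem}\label{thm:converse}
Assume Conjecture \ref{conj:BM}. Let $X$ be defined over a number field $k$ and
suppose that it is not of Jacobian type.
\begin{enumerate}
\item For each thin set $Z\subset X(k)$ there are a dense open subset
$U\subset X$ and $\delta>0$ such that $N(Z\cap U,H,B)\ll B^{1-\delta}$.
\item The saturated subvarieties of $X$ are not Zariski dense.
\item The closed and thin forms of the conjecture are equivalent for $X$.
\end{enumerate}
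\end{theorem}

This is the only theorem of the paper that is conditional. If $X$ is of Jacobian
type and $r=2$, then its saturated subvarieties become dense over a finite
extension of $k$. Under Conjecture \ref{conj:BM}, the classification is
therefore complete for $r\geq 2$. For $r=1$ one also needs rational points on
the conics, and we produce these only for a special choice of $Q$. We do not
prove the thin form of the conjecture in any new case.

For Fano threefolds, the relevant covers and the exceptional set have been
studied by Beheshti, Lehmann, Riedl and Tanimoto \cite{BLRT} and by Gao
\cite{Gao26}. The general framework is that of Lehmann, Sengupta and Tanimoto
\cite{LST}. Beheshti \cite{Beh06} proved that the variety of lines in Corollary
\ref{cor:hyp} is not uniruled. The link between diagonal systems of quadrics and
hyperelliptic curves goes back to Terasoma \cite{Ter88}. The description of the
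lines on \eqref{eq:jac} is classical when $m=3$ \cite{Rei72}.

The paper is organised as follows. In Section \ref{s:proof} we deduce Theorem
\ref{thm:converse} from Theorem \ref{thm:classification}. Section \ref{s:jac}
treats the varieties of Jacobian type, and proves Theorem \ref{thm:examples} and
part (3) of Theorem \ref{thm:classification}. Parts (2) and (1) are proved in
Sections \ref{s:lines} and \ref{s:covers}, respectively.

\section{Proof of the arithmetic converse}\label{s:proof}

Put $L=-K_X$. A subvariety $Y\subset X_{\kbar}$ is \emph{adjoint rigid} if
$K_Y+a(Y,L)L$ has Iitaka dimension zero on a resolution. We shall use the
following known facts (see \cite{HJ17} and \cite[\S 4]{LST}).
\begin{itemize}
\item If $a(Y,L)=1$, then $K_Y+L$ has non-negative Iitaka dimension. The general
fibre $F$ of its Iitaka fibration has positive dimension and is adjoint rigid,
with $a(F,L)=1$.
\item There is a proper closed subset $X_0\subset X$ such that $a(Y,L)\leq 1$
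for all $Y\not\subset X_0$. Moreover, $X_0$ may be chosen so that the adjoint
rigid $Y\not\subset X_0$ with $a(Y,L)=1$ lie in finitely many families which
dominate $X$, and whose general members have the same two properties.
\end{itemize}

Part (1) of Theorem \ref{thm:classification} will be proved in a slightly more
precise form.

\begin{theorem}\label{thm:covers}
Let $\pi:Y\to X$ be as in Theorem \ref{thm:classification}(1), with
$K_Y-\pi^*K_X$ not big. Then $r\leq 2$, and the general fibre of the Iitaka
fibration of $K_Y-\pi^*K_X$ maps birationally onto a minimal curve.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
By Theorem \ref{thm:classification}(2) and Conjecture \ref{conj:BM}, no covering
family has a dense set of points over any number field.

For (1) we may assume that $Z=\pi(Y(k))$, where $Y$ is non-singular, projective
and geometrically integral, and $\pi$ is dominant and generically finite of
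degree at least two. If $K_Y+\pi^*L$ is big, then $a(Y,\pi^*L)<1$ and the claim
follows from Conjecture \ref{conj:BM}. Otherwise $Y$ dominates a covering
family, so that $Z$ is not dense.

For (2), consider one of the finitely many families above, and suppose that its
members are proper subvarieties. After cutting down its base and passing to a
finite cover, we may assume that its total space is generically finite over $X$,
of degree at least two. On a resolution, the ramification divisor restricts to
$K_F+L$ on a general member $F$. Its Iitaka fibration therefore contracts $F$,
and Theorem \ref{thm:covers} shows that $r\leq 2$ and that $F$ is a curve. Thus
every proper adjoint rigid subvariety $Y\not\subset X_0$ with $a(Y,L)=1$ is a
minimal curve.

Covering families have dimension $m-1$ and their $k$-points are not dense. We
may therefore enlarge $X_0$ so that it contains every minimal curve defined over
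$k$. Now let $Y\not\subset X_0$ be saturated. Then $Y(k)$ is dense in $Y$, and
$a(Y,L)=1$ by Conjecture \ref{conj:BM}. The fibre of the Iitaka fibration of
$K_Y+L$ through a general $k$-point is a minimal curve over $k$ which does not
lie in $X_0$. This is a contradiction.

For (3), suppose that the thin form holds with the thin set $Z$. Take $U$ as in
(1) and put $Y=X\setminus U$. In \cite[\S 2.2]{BL} one finds anticanonical
heights $H_\lambda$ which agree with $H_1$ on $Y(k)$ and satisfy
$c_{H_\lambda,\Pey}\to 0$ as $\lambda\to\infty$. Since
$$
N(Y(k)\setminus Z,H_1,B)\leq N(X(k)\setminus Z,H_\lambda,B)
\sim c_{H_\lambda,\Pey}B
$$
for each $\lambda$, the left hand side is $o(B)$. The same then holds for every
anticanonical height. Together with (1), this gives \eqref{con}. The other
implication is trivial.
\end{proof}

\section{Complete intersections of Jacobian type}\label{s:jac}

Let $k$ be a field of characteristic zero and let $f\in k[t]$ be monic and
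separable of degree $2m$. Put $V=k[t]/(f)$. For $x\in V$, let $[x]$ denote its
representative of degree less than $2m$. We define
$$
X_f=\{x\in\PP(V):\deg[x^2]\leq m\}.
$$
Let $X_f'\subset\PP(V\oplus k)$ be the double cover on which $z^2$ equals the
coefficient of $t^m$ in $[x^2]$. If $a_1,\dots,a_{2m}$ are the roots of $f$ and
$\xi_i=x(a_i)/\sqrt{f'(a_i)}$, then
$$
\frac{[x^2]}{f}=\sum_i\frac{\xi_i^2}{t-a_i}
=\sum_{j\geq 0}t^{-j-1}\sum_i a_i^{\,j}\xi_i^2 .
$$
Hence $X_f$ is given by \eqref{eq:jac}, and $X_f'$ has the extra equation
$z^2=\sum_i a_i^{m-1}\xi_i^2$. Both systems are diagonal, and all maximal minors
of their coefficient matrices are non-zero. It follows that $X_f$ and $X_f'$ are
non-singular complete intersections of Jacobian type.

\subsection{Lines}
Let $C$ be the curve $w^2=f(t)$, with hyperelliptic involution $\iota$, Jacobian
$J$ and points at infinity $\infty_\pm\in C(k)$. Put $h=\infty_++\infty_-$. We
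identify $V$ with the ring of functions on the Weierstrass divisor $w=0$. Given
a divisor $D$ of degree zero which avoids the Weierstrass points, set
$$
E_D=D-\iota D+m\infty_+\sim 2D+m\infty_+ .
$$
Let $J^\circ\subset J$ be the open subset on which $H^0(C,E_D-h)=0$. It is dense
because $E_D-h$ has degree $m-2$, one less than the genus. On $J^\circ$ we have
$\dim H^0(C,E_D)=2$, by the Riemann--Roch theorem.

A function $u\in H^0(C,E_D)$ has an image $\bar u\in V$, and $u\mapsto\bar u$ is
injective because $\deg E_D<2m$. Since $E_D+\iota E_D=mh$, the norm
$u\cdot\iota u$ is a polynomial in $t$ of degree at most $m$. Its image in $V$
is $\bar u^2$. Thus
$$
\ell_D=\PP\{\bar u:u\in H^0(C,E_D)\}
$$
is a line on $X_f$. The construction works in families: one applies it to the
bundle $\mathcal P\otimes\iota^*\mathcal P^{-1}(m\infty_+)$, where $\mathcal P$
is a Poincar\'e bundle, using its canonical trivialisation along $w=0$. So
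$D\mapsto\ell_D$ is a $k$-morphism from $J^\circ$ to the variety of lines on
$X_f$.

The finite group of $\sigma\in V\otimes\kbar$ with $\sigma^2=1$ acts on $X_f$
over $\kbar$ by multiplication. The next proof uses the description of $J$ by
triples of polynomials due to Jacobi and Mumford \cite{Mum84}.

\begin{lemma}\label{lem:lines}
Over $\kbar$, every line through a general point of $X_f$ has the form
$\sigma\ell_D$, with $D\in J^\circ$. The lines $\ell_D$ form a dense subset of a
covering family.
\end{lemma}

\begin{proof}
Both $X_f$ and $\Sym^mC$ are finite over the projective space of polynomials of
degree at most $m$, the former via $x\mapsto[x^2]$. For general $x$, therefore,
$P_0=[x^2]$ is separable of degree $m$ and coprime to $f$. Moreover
$H^0(C,E-h)=0$ for every $E\in\Sym^mC$ lying over $P_0$.

Let $x$ and $y$ span a line on $X_f$. Then $P_1=[xy]$ and $P_2=[y^2]$ have
degree at most $m$, so that $P_1^2-P_0P_2=cf$ for a constant $c$. If $c=0$ then
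$P_0\mid P_1$. As $x$ is a unit of $V$, this would make $y$ a scalar multiple of
$x$. We may therefore scale $y$ so that $c=1$. The function
$$
\varphi=(P_1+w)/P_0
$$
then has a polar divisor $E$ of degree $m$ lying over $P_0$, and
$\bar\varphi=y/x$. Since $J(\kbar)$ is divisible, we can find $D\in J^\circ$ and
a function $u$ with divisor $E-E_D$. Scale $u$ so that $u\cdot\iota u=P_0$. Then
$\sigma=\bar u/x$ satisfies $\sigma^2=1$. As $u$ and $u\varphi$ span
$H^0(C,E_D)$, our line is $\sigma\ell_D$.

The lines through any point of $X_f$ are cut out by $m-1$ quadrics in
$\PP^{m-1}$, so there is at least one. Hence some translate of the family
$(\ell_D)$ dominates $X_f$, and therefore so does the family itself. Its general
member is then free, so it lies in a covering family. It is dense there, since
covering families have dimension $m-1$.
\end{proof}

This proves Theorem \ref{thm:classification}(3) for $r=2$. If $r=1$ then $X$ is
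a double cover of some $X_f$, and the preimages of the $\ell_D$ are conics. The
general one is non-singular, since a variety of index one is not covered by
lines. So these conics give the required covering family.

If $k$ is a number field then $J(K)$ is dense for some finite extension $K$. The
$K$-lines on $X_f$ are then dense, as claimed in the introduction.

\subsection{Proof of Theorem \ref{thm:examples}}
Take $f=t^{2m}-pt-q$, with $p,q$ primes such that $2m<p<q-1$. Then $X_f$ is the
variety \eqref{eq:explicit}.

\begin{lemma}\label{lem:dense}
The set $J(\QQ)$ is Zariski dense in $J$.
\end{lemma}

\begin{proof}
As $q>p+1$, every complex root of $f$ lies outside the closed unit disc. The
constant term is prime, so $f$ is irreducible. We have $\gcd((2m-1)p,2mq)=1$,
and so Osada's theorem on trinomials \cite{Osa87} shows that $f$ has Galois
group $S_{2m}$. Zarhin \cite{Zar00} has proved that $J$ then has geometric
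endomorphism ring $\ZZ$. In particular $J$ is geometrically simple, and it
suffices to show that the class $\kappa$ of $\infty_+-\infty_-$ has infinite
order.

The curve $C$ has good reduction at $p$ and at $q$. Modulo $p$ we have
$(w+t^m)(w-t^m)=-q$, whence $m\kappa=0$. Modulo $q$ we have
$(w+t^m)(w-t^m)=-pt$. With a suitable labelling of $\infty_\pm$, the divisor of
$w+t^m$ is then $(0,0)+(m-1)\infty_--m\infty_+$. Doubling it gives
$(2m-1)\kappa=0$. Reduction at an odd prime of good reduction is injective on
the torsion of $J(\QQ)$. If $\kappa$ were torsion it would therefore vanish,
which is impossible because $C$ has positive genus.
\end{proof}

By Lemmas \ref{lem:lines} and \ref{lem:dense}, the $\QQ$-lines $\ell_D$ with
$D\in J^\circ(\QQ)$ are dense in $X_f$. On $\ell_D$, the coefficient of $t^m$ in
$u\cdot\iota u$ is a product $u_+u_-$ of two rational linear forms in $u$, whose
kernels are $H^0(C,E_D-\infty_\pm)$. These forms are independent, because
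$H^0(C,E_D-h)=0$. The preimage of $\ell_D$ in $X_f'$ is thus the split conic
$z^2=u_+u_-$, and these conics are dense in $X_f'$.

In both cases we have a dense set of curves isomorphic to $\PP^1_\QQ$ and of
anticanonical degree two. They are saturated over every number field, by
\cite[Lem.~4.4]{BL}. The last assertion of the theorem now follows from
\cite[Cor.~1.3]{BL}.\qed

\subsection{Compatibility with the thin form of the conjecture}
For any $X$ with $r\leq 2$, the points on minimal curves defined over $k$ form a
thin set. Indeed, the universal curve of a covering family is generically finite
over $X$. By Lemma \ref{lem:forms} below it carries a non-zero holomorphic
$(m-2)$-form, so it is not birational to $X$. Our examples are thus consistent
with the thin form of the conjecture. This argument also removes the genericity
hypothesis from \cite[Lem.~3.9]{BL}.

\section{Lines and conics}\label{s:lines}

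In this section we prove Theorem \ref{thm:classification}(2). We work over
$\CC$, with $r\in\{1,2\}$. Let $V=\CC^{n+1}$, let $S=\bigoplus S_j$ be the ring
of polynomials on $V$, and let $F_1,\dots,F_s\in S$ define $X$. All twists are
by $\OO_{\PP^n}(1)$.

The normal bundle $N$ in $X$ of a minimal curve $C$ has rank $m-1$ and degree
zero. It fits into an exact sequence
\begin{equation}\label{eq:normal}
0\to N\to N_{C/\PP^n}\to\bigoplus_{i=1}^s\OO_C(d_i)\to 0.
\end{equation}
The middle term is $\OO_C(1)^{n-1}$ for a line and
$\OO_C(2)\oplus\OO_C(1)^{n-2}$ for a conic.

Fix a covering family. Its general member is free and so has trivial normal
bundle. The minimal curves with trivial normal bundle form a non-singular open
subset $W^\circ$ of the family, of dimension $m-1$. Let $W\supset W^\circ$ be a
projective resolution of the family.

\subsection{Differential forms}
Put $A=\bigoplus_iS_{d_i-r}$. Twisting \eqref{eq:normal} by $\omega_X$ gives a
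connecting map
$$
\delta_C:A\to H^1(C,N(-r)).
$$
It is surjective, because $C$ is projectively normal and
$H^1(C,N_{C/\PP^n}(-r))=0$. The next lemma is a form of the infinitesimal
Abel--Jacobi map; compare \cite{CG72,Beh06,BS08}.

\begin{lemma}\label{lem:forms}
There is a linear map $\alpha:A\to H^0(W,\Omega_W^{m-2})$ such that, at every
point of $W$ which corresponds to a minimal curve $C$,
\begin{equation}\label{eq:form}
\alpha(G)(v_1,\dots,v_{m-2})=\delta_C(G)\wedge v_1\wedge\dots\wedge v_{m-2}
\in H^1(C,\omega_C)=\CC.
\end{equation}
Here the tangent vectors $v_i$ act through their images in $H^0(C,N)$. The forms
$\alpha(G)$ generate $\Omega^{m-2}_W$ on $W^\circ$. If $C\mapsto\ker\delta_C$ is
generically finite on $W^\circ$, then $W$ is of general type.
\end{lemma}

\begin{proof}
The normal sequence of $X$ gives a map
$$
A\to H^1(X,T_X\otimes\omega_X)=H^1(X,\Omega_X^{m-1}).
$$
Pull back to a non-singular projective model of the universal curve over $W$,
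and push forward to $W$. Up to a non-zero constant, this defines $\alpha$.

Where the universal curve is smooth over $W$, the push-forward is integration
along the fibres. So it is computed by projecting $\Omega_X^{m-1}|_C$ to
$\bigwedge^{m-2}N^\vee\otimes\omega_C=N\otimes\omega_X$, contracting with the
$v_i$, and taking the trace. The normal sequence of $X$ maps to
\eqref{eq:normal}, so the projected class is $\delta_C(G)$. This proves
\eqref{eq:form}.

If $N$ is trivial, then \eqref{eq:form} identifies $H^1(C,N(-r))$ with the fibre
of $\Omega_W^{m-2}$. The forms therefore generate this bundle on $W^\circ$. Its
determinant is $(m-2)K_W$. Hence the Pl\"ucker coordinates of
$C\mapsto\ker\delta_C$ are global sections of $(m-2)K_W$, which gives the last
claim.
\end{proof}

Suppose that $r=2$. Then $H^0(C,N_{C/\PP^n}(-2))=0$, so $\ker\delta_C$ consists
of the tuples of forms which vanish on the line $C$. If some $d_i\geq 3$ then
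this space determines $C$, and $W$ is of general type.

\subsection{Lines on intersections of quadrics}\label{s:quadrics}
Now let $r=2$ and $d_1=\dots=d_s=2$, so that $m=s+1$ and $\dim V=2s+2$. If $s=2$
then $X$ is of Jacobian type, since the pencil can be diagonalised with distinct
eigenvalues \cite{Rei72}. We assume that $s\geq 3$.

Let $\Lambda$ be the span of the quadrics. We regard its elements as symmetric
maps $Q:V\to V^\vee$. The non-singularity of $X$ means that
\begin{equation}\label{eq:smooth}
Qx\neq 0\quad\text{for all } x\in X \text{ and } 0\neq Q\in\Lambda.
\end{equation}
For a line $\PP(U)\subset X$, consider the map
$$
\mu_U:\Lambda\otimes U\to (V/U)^\vee,\qquad Q\otimes x\mapsto Qx,
$$
between spaces of dimension $2s$. By \eqref{eq:normal} its corank is
$h^0(N(-1))$. By \eqref{eq:smooth} its kernel misses the Segre variety
$\PP^{s-1}\times\PP^1$, so its rank is at least $s+1$. We call the line
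\emph{special} if the rank is exactly $s+1$. This is a closed condition.

\begin{lemma}\label{lem:special}
If $W$ is not of general type, then $X$ contains an irreducible projective
family $\Theta$ of special lines, of dimension $s-1$.
\end{lemma}

\begin{proof}
The lines with non-trivial normal bundle are the zeros of $\det\mu_U$. This is a
section of $(\det U^\vee)^{s-1}$, so its divisor on $W$ is big. On the other
hand $\dim A=s$, and the determinant of $\alpha:A\otimes\OO_W\to\Omega_W^{s-1}$
is a non-zero section of $(s-1)K_W$. If it vanished on every component of the
first divisor, then $K_W$ would be big. So there is a component $D$ at whose
general point $\alpha$ is an isomorphism.

At such a point $N$ is a non-trivial bundle of rank $s$ and degree zero, whose
summands have degree at most one. Let $N^+$ be the sum of its non-negative
summands, which has rank at most $s-1$. By \eqref{eq:form}, the wedge products
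of $s-1$ sections of $N$ span a space of dimension at least $s$. Hence $N^+$ has
rank $s-1$ and $h^0(\det N^+)\geq s$. It follows that $N^+=\OO(1)^{s-1}$, and
the line is special.

Finally, some $\alpha(G)$ restricts to a non-zero $(s-1)$-form on $D$. By
\eqref{eq:form}, the tangent space to $D$ at a general point then injects into
$H^0(N)$. So the image $\Theta$ of $D$ in the Grassmannian has dimension $s-1$.
\end{proof}

\begin{lemma}\label{lem:rigidity}
If $X$ contains a family $\Theta$ as in Lemma \ref{lem:special}, then $X$ is of
Jacobian type.
\end{lemma}

\begin{proof}
Our goal is a basis $Q_0,\dots,Q_{s-1}$ of $\Lambda$ and an endomorphism
$\theta$ of $V$ such that $Q_{j+1}=Q_j\theta$.

\smallskip
\emph{Step 1: the basis.} For a special line, $\mu_U$ is a pencil of injective
maps from $\Lambda$ to a space $E$ of dimension $s+1$. By Kronecker's normal
form, it is isomorphic to the multiplication $\Sym^{s-1}U\otimes U\to\Sym^sU$.
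To a point $z\in\PP(U)$ we attach the surjection
$\Lambda\otimes(U/z)\to E/\Lambda z$. This embeds $\PP(U)$ as a rational normal
curve in $\PP(\Lambda^\vee)$.

We obtain a morphism from $\Theta$ to the space $\PGL_s/\PGL_2$ of rational
normal curves. This space is affine, because $\PGL_2$ is reductive, and so the
morphism is constant. Choose a basis $Q_0,\dots,Q_{s-1}$ of $\Lambda$ in which
the curve is $(1:t:\dots:t^{s-1})$. Each line of $\Theta$ then has a basis $x,y$
for which $Q_j$ corresponds to $x^{s-1-j}y^j$. In particular $(x,y)$ lies in the
vector space
$$
M=\{(x,y)\in V^2: Q_{j+1}x=Q_jy\ \text{ for } 0\leq j\leq s-2\}.
$$

For a polynomial $g=\sum g_jt^j$ of degree at most $s-1$, put $Q_g=\sum g_jQ_j$.
For $l=l_0+l_1t$ and $\nu=(x,y)$, put $l(\nu)=l_0x+l_1y$. The equations of $M$
and the symmetry of the $Q_j$ show that $Q_g(l(\nu),l'(\nu'))$ depends only on
the product $gll'$, and does so linearly. To each polynomial $c$ of degree at
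most $s+1$ we can thus attach a symmetric bilinear form $b_c$ on $M$, with
$$
b_{gll'}(\nu,\nu')=Q_g(l(\nu),l'(\nu')).
$$
Let $\Sigma\subset\PP(M)$ be the scheme defined by the quadrics $b_c$. If
$(x,y)\in\Sigma$, then $x$ and $y$ are independent by \eqref{eq:smooth}. They
span a special line on $X$, and the linear forms
\begin{equation}\label{eq:basis}
Q_0x,\ \dots,\ Q_{s-1}x,\ Q_{s-1}y
\end{equation}
are a basis of $E$. All lines of $\Theta$ arise in this way, so
$\dim\Sigma\geq s-1$.

\smallskip
\emph{Step 2: eigenvectors.} Suppose that $(v,av)\in M$, with $v\neq 0$ and
$a\in\CC$. Then $Q_jv=a^jQ_0v$. By \eqref{eq:smooth} we have $v\notin X$, which
means that
\begin{equation}\label{eq:eigen}
Q_0(v,v)\neq 0.
\end{equation}
Likewise $Q_{s-1}(v,v)\neq 0$ if $0\neq(0,v)\in M$. It follows that
\begin{equation}\label{eq:kernel}
\dim\ker(l:M\to V)\leq 1\quad\text{for all } l\neq 0.
\end{equation}
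If $v,v'$ belong to different values $a,a'$, then
$aQ_0(v,v')=Q_1(v,v')=a'Q_0(v,v')$, so that $Q_0(v,v')=0$. In view of
\eqref{eq:eigen}, only finitely many values $a$ occur.

After a M\"obius transformation of $t$, we may therefore assume that
$(x,y)\mapsto x$ is injective on $M$. Then $M$ is the graph of a linear map
$\theta:V_0\to V$, for some subspace $V_0\subset V$. We have
$Q_j(\theta v,v')=Q_j(v,\theta v')$ for all $j$ and all $v,v'\in V_0$. From now
on we regard $\Sigma$ as a subscheme of $X\cap\PP(V_0)$.

\smallskip
\emph{Step 3: tangent spaces.} Let $x\in\Sigma$ and $y=\theta x$. Let
$T\subset V$ be the common kernel of the forms \eqref{eq:basis}, so that
$\dim T=s+1$ and $x\in T$. The affine tangent space to $\Sigma$ at $x$ is
$$
\{v\in T\cap V_0:\theta v\in T\}.
$$
Suppose that this is all of $T$. Then $\theta$ preserves $T$, and
$$
Q_j(\theta^ax,\theta^bx)=Q_j(x,\theta^{a+b}x)=0\qquad(a,b\geq 0).
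$$
The span of the $\theta^ax$ thus contains an isotropic eigenvector of $\theta$,
contrary to \eqref{eq:eigen}. Hence every tangent space of $\Sigma$ has
dimension at most $s-1$. So $\Sigma$ has a connected component $\Sigma_0$ which
is a non-singular variety of dimension $s-1\geq 2$.

\smallskip
\emph{Step 4: $V_0=V$.} Let $G$ be the conormal bundle of $\Sigma_0$ in $X$,
which has rank two. The form $Q_{s-1}\theta x$ depends linearly on $x$. It
vanishes on the tangent space to $\Sigma_0$ at $x$. It does not vanish on the
tangent space to $X$, since the forms \eqref{eq:basis} are independent. It
therefore gives an exact sequence
$$
0\to\OO(-2)\to G\to\mathcal L\to 0
$$
on $\Sigma_0$, with $\mathcal L$ a line bundle.

Suppose that $V_0\neq V$, and let $\varphi$ be any non-zero linear form which
vanishes on $\Sigma_0$. It gives a section of $G(1)$, whose zeros are points
where the hyperplane $\varphi=0$ is tangent to $X$. There are only finitely many
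such points, because along them $\varphi$ is a nowhere vanishing section of
$N^\vee_{X/\PP^n}(1)=\OO(-1)^s$.

Let $\bar\varphi$ be the induced section of $\mathcal L(1)$. Along a curve in
the zero set of $\bar\varphi$, our section of $G(1)$ would lie in $\OO(-1)$, and
so would vanish. The zero set of $\bar\varphi$ is therefore finite, and hence
empty. Thus $\mathcal L=\OO(-1)$, and the linear map
$\varphi\mapsto\bar\varphi\in\CC$ is injective. We deduce that $V_0$ is a
hyperplane spanned by $\Sigma_0$, and that $\omega_{\Sigma_0}=\OO(1)$.

The conormal bundle of $\Sigma_0$ in $\PP(V_0)=\PP^{2s}$ now has rank $s+1$ and
determinant $\OO(-2s-2)$. The quadrics $b_c$ present it as a quotient of
$\OO(-2)^{s+2}$. On comparing determinants we see that the kernel is $\OO(-2)$.
So for some constant polynomial coefficients, not all zero, the corresponding
quadric $b_c$ is singular along $\Sigma_0$. As $\Sigma_0$ spans $V_0$, this
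forces $b_c=0$.

Factor $c=gll'$. Then $Q_g(l(M),l'(M))=0$, and both subspaces have codimension
at most two in $V$, by \eqref{eq:kernel}. Hence $Q_g$ has rank at most four. Its
vertex has dimension at least $2s-3\geq s-1$, so it meets the common zero set of
$s-1$ further quadrics which complete $Q_g$ to a basis of $\Lambda$. This
contradicts \eqref{eq:smooth}.

\smallskip
\emph{Step 5: conclusion.} We now have $Q_j=Q_0\theta^j$ on $V$. By
\eqref{eq:kernel} the eigenspaces of $\theta$ are one-dimensional. If an
eigenvector with eigenvalue $a$ had the form $v=(\theta-a)v'$, then
$Q_0(v,v)=Q_0((\theta-a)v,v')=0$, contrary to \eqref{eq:eigen}. So $\theta$ has
$2s+2$ distinct eigenvalues $a_i$. Its eigenvectors are orthogonal and
non-isotropic for $Q_0$. After rescaling them we obtain
$Q_j=\sum_i a_i^{\,j}\xi_i^2$, as required.
\end{proof}

This proves Theorem \ref{thm:classification}(2) when $r=2$.

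\subsection{Conics}
Let $r=1$ and suppose that $W$ is not of general type. By Lemma \ref{lem:forms}
there is an irreducible curve $\Gamma\subset W^\circ$ on which $\ker\delta_C$ is
constant. Since $N$ is trivial, no point lies on infinitely many conics of
$\Gamma$, and no conic of $\Gamma$ spans a plane contained in $X$.

Let $I\subset S$ be the sum of the ideals of these conics, and let $\Pi$ be the
intersection of their planes. Then $I_1$ cuts out $\Pi$, and the quadrics in $I$
have no common zero. Fix $C\in\Gamma$ and put
$$
K=(A/\ker\delta_C)^\vee\subset\bigoplus_i(S/I)_{d_i-1}^\vee .
$$
This space has dimension $m-1$. It annihilates
$(\partial_vF_1,\dots,\partial_vF_s)$ for each $v\in V$, because this tuple
comes from a section of $N_{C/\PP^n}(-1)$. As $K\neq 0$, the linear space $\Pi$
is non-empty. It is not a plane, for such a plane would lie in $X$. So $\Pi$ is
a point or a line.

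Let $\varepsilon_i\in H^1(C,N(-d_i))$ be the components of the extension class
of \eqref{eq:normal}. On the $i$th summand of $A$, the map $\delta_C$ is
multiplication by $\varepsilon_i$. Since $N$ is trivial, Serre duality shows
that a class in $H^1(C,N(-e))$, for $e\geq 1$, vanishes if it is killed by
$S_{e-1}$. If $d_i\geq 3$ then $\varepsilon_i\neq 0$, as there is no non-zero
map $\OO_C(d_i)\to N_{C/\PP^n}$. Thus
\begin{equation}\label{eq:nonzero}
(S/I)_{d_i-1}\neq 0\quad\text{whenever } d_i\geq 3.
\end{equation}

\subsection*{$\Pi$ is a line}
Every conic of $\Gamma$ meets $\Pi$, and the points of intersection move, so
$\Pi\subset X$. The ideal $I$ contains two quadrics which are coprime on $\Pi$.
Hence $\dim(S/I)_2\leq 1$ and $(S/I)_j=0$ for $j\geq 3$. By \eqref{eq:nonzero},
all $d_i\leq 3$. The plane of $C$ contains $C\cup\Pi$, so it lies on every
quadric containing $X$. It follows that some $d_i$ equals $3$.

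Choose $z\in I_1$ which does not vanish on $C$. If $d_i=3$ then $z\varepsilon_i$
is killed by $S_1$, and so is zero. The map $\OO_C(2)\to\bigoplus_j\OO_C(d_j)$
given by $z$ in the $i$th place therefore lifts to $N_{C/\PP^n}$. Since
$\Hom(\OO_C(2),N_{C/\PP^n})$ is one-dimensional, there is only one such $i$, say
$i=s$. In particular $m=s+1$ and $s\geq 2$.

The elements of $K$ with vanishing last component form a space of dimension at
least $s-1$. They are tuples $(y_1,\dots,y_{s-1})$ of vectors in the cone over
$\Pi$ such that $\sum_i\nabla F_i(y_i)=0$. A subspace of
$\CC^2\otimes\CC^{s-1}$ of dimension $s-1$ contains a non-zero decomposable
tensor. So $\nabla F_1,\dots,\nabla F_{s-1}$ are linearly dependent at a point
of $\Pi\subset X$, which is impossible.

\subsection*{$\Pi$ is a point}
Now $(S/I)_j=0$ for $j\geq 2$. By \eqref{eq:nonzero} all $d_i=2$, so that $m=s$.
The elements of $K$ give $s-1$ independent quadrics containing $X$ which are
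singular at $\Pi$. In particular $\Pi\notin X$. Choose coordinates $(\xi,z)$
with $\Pi=\{\xi=0\}$. After completing the square, $X$ is given by $s-1$
quadrics in $\xi$ and an equation $z^2=Q(\xi)$. The first $s-1$ quadrics define
a complete intersection $X_1\subset\PP^{2m-1}$ of dimension $m$ and index two.
It is non-singular because $X$ is.

The plane of $C$ contains $\Pi$, so $C$ is the preimage of a line on $X_1$. This
line moves in a family of dimension at least $m-1$, and the preimages of its
deformations fill a neighbourhood of $C$ in $W^\circ$. Hence $W$ is birational
to a covering family on $X_1$. By \S\ref{s:quadrics}, $X_1$ is of Jacobian type,
and therefore so is $X$.

This completes the proof of Theorem \ref{thm:classification}(2).\qed

\section{Covers of complete intersections}\label{s:covers}

It remains to prove Theorem \ref{thm:covers}. The idea, in the spirit of
Grothendieck's Lefschetz theory \cite{SGA2}, is to extend the \'etale part of
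the cover to a neighbourhood of $X$ in $\PP^n$. There one can differentiate with
respect to the coordinates.

In this section $H$ denotes the pull-back to $Y$ of a general hyperplane, and
$R\sim K_Y+rH$ is the ramification divisor of $\pi$. Blowing up $Y$ does not
change the sections of the multiples of $R$. So we may assume that the Iitaka
fibration $Y\to T$ of $R$ is a morphism. Its generic fibre has positive
dimension, and $R$ has Iitaka dimension zero on it.

If the general fibre $F$ is a curve, then $\deg K_F+rH\cdot F=0$. So $F$ is
rational and $rH\cdot F=2$. The image of $F$ is a free curve, and so has
anticanonical degree at least two. Hence $F$ maps birationally onto a minimal
curve, as required.

From now on we suppose that the fibres have dimension at least two. We shall
show that $\pi$ is birational, contrary to hypothesis. We freely replace $T$ by
a non-singular affine open subset, and $Y$ by its preimage.

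\subsection{A Fano model}

\begin{lemma}\label{lem:model}
There is a birational model $Y_0$ of $Y$, projective over $T$ and with canonical
singularities, such that the image $H_0$ of $H$ is $\QQ$-Cartier and ample, and
$K_{Y_0}\sim-rH_0$. Moreover $\pi$ induces an \'etale morphism $U\to X$, where
$U\subset Y_0$ is open and its complement has codimension at least three.
\end{lemma}

\begin{proof}
Choose $\Delta\sim_\QQ rH$ with $(Y,\Delta)$ klt. Since $\Delta$ is big over
$T$, it follows from \cite{BCHM} that $K_Y+\Delta\sim_\QQ R$ has a good minimal
model $Y'$ over $T$. Only components of $R$ are contracted. The image of $R$ is
effective and semiample, with Iitaka dimension zero on the generic fibre. It
therefore vanishes after shrinking $T$. Thus $Y'$ is isomorphic to
$Y\setminus R$ in codimension one, and $K_{Y'}\sim-rH'$.

For small $\varepsilon>0$ the pair $(Y',(1+\varepsilon)\Delta')$ is klt, with
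log canonical class $\varepsilon rH'$. Let $Y_0$ be its log canonical model over
$T$, which exists by \cite{BCHM}. Then $H_0$ is ample and $K_{Y_0}\sim-rH_0$.

Let $\rho:\widehat Y\to Y_0$ be any resolution which dominates $Y$. Let
$\widehat H$ be the pull-back of $H$ and let $\widehat R$ be the ramification
divisor of $\widehat Y\to X$. Write $\rho^*H_0=\widehat H+D$. The divisors $D$
and $\widehat R$ are effective and $\rho$-exceptional, and
\begin{equation}\label{eq:discrepancy}
K_{\widehat Y}-\rho^*K_{Y_0}=\widehat R+rD.
\end{equation}
In particular $Y_0$ has canonical singularities. For sufficiently divisible $j$,
the sections of $jH_0$ generate $\OO(j\widehat H+jD)$. They are also sections of
$jH'$. As rational sections of $j\widehat H$, they therefore have no poles
outside $\widehat R$. Hence
\begin{equation}\label{eq:support}
\Supp D\subset\Supp\widehat R.
\end{equation}
The coefficients of $\widehat R$ are integers. By \eqref{eq:discrepancy} and
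\eqref{eq:support}, every divisor over $Y_0$ of discrepancy at most one has
coefficient zero in $D$.

At a point of codimension two, $Y_0$ is non-singular or has a Du Val
singularity. Near this point it has a crepant resolution $Y_1$. The exceptional
divisors of $Y_1$ occur in neither $\widehat R$ nor $D$. Blowing up a centre of
codimension two in $Y_1$ gives a divisor of discrepancy one, which does not
occur in $D$ either. So the linear system of hyperplanes has no base point on
$Y_1$ over our point. Thus $Y_1\to X$ is a morphism there, and it is \'etale
since its ramification divisor is zero. But the pull-back of $\OO_X(1)$ is that
of $H_0$, so this morphism would contract every exceptional curve. Hence
$Y_1=Y_0$ near our point, which proves the last assertion.
\end{proof}

Write $\OO_U(j)$ for the pull-back of $\OO_X(j)$. As $H_0$ is ample, we have
\begin{equation}\label{eq:H0}
H^0(U,\OO_U(j))=0\quad\text{for } j<0.
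\end{equation}
The sheaves $\OO(jH_0)$ are Cohen--Macaulay \cite[Cor.~5.25]{KM98}. Since
$Y_0\setminus U$ has codimension at least three, it follows that
$$
H^1(U,\OO_U(j))=H^1(Y_0,\OO(jH_0)).
$$
The generic fibre of $Y_0\to T$ is a Fano variety with canonical singularities,
of dimension at least two. On it the first cohomology of $\OO(jH_0)$ vanishes
for all $j$. This follows from the Kawamata--Viehweg theorem when $j\geq 0$, and
from the same theorem and Serre duality when $j<0$. So, for any given finite set
of integers $j$, we can shrink $T$ to arrange that
\begin{equation}\label{eq:H1}
H^1(U,\OO_U(j))=0.
\end{equation}

\subsection{Proof of Theorem \ref{thm:covers}}
The function field of $Y$ is generated by ratios of sections of the sheaves
$\OO_U(j)$, for $j\geq 0$. It therefore suffices to show that every
$a\in H^0(U,\OO_U(j))$ is a polynomial in the coordinates $x_0,\dots,x_n$.

Let $\mathcal I$ be the ideal sheaf of $X$, and let $X_e\subset\PP^n$ be defined
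by $\mathcal I^{e+1}$. The \'etale morphism $U\to X$ extends uniquely to an
\'etale morphism $U_e\to X_e$. Put $B_e(i)=H^0(U_e,\OO(i))$. Because $X$ is a
complete intersection, $\mathcal I^e/\mathcal I^{e+1}$ is a direct sum of line
bundles $\OO_X(i)$. By \eqref{eq:H1}, after shrinking $T$ we can lift $a$ to an
element of $B_{j+1}(j)$.

On the punctured affine cones, $\partial/\partial x_\nu$ is a derivation from
the structure sheaf of $X_e$ to that of $X_{e-1}$. Derivations extend uniquely
along \'etale morphisms, so we obtain maps
$$
\partial_\nu:B_e(i)\to B_{e-1}(i-1),\qquad 0\leq\nu\leq n.
$$
By uniqueness, each $b\in B_e(i)$ satisfies Euler's identity
$\sum_\nu x_\nu\partial_\nu b=ib$ on $U_{e-1}$. For the same reason, we have
$\mathrm db=\sum_\nu\partial_\nu b\,\mathrm dx_\nu$ on the cone over $U$.

Each derivative $b=\partial_{\nu_1}\cdots\partial_{\nu_j}a$ of order $j$ lies in
$B_1(0)$. Its own derivatives lie in $B_0(-1)$, which is zero by \eqref{eq:H0}.
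So $b$ is constant on $U$. Applying Euler's identity $j$ times, we find that
$$
j!\,a=\sum_{\nu_1,\dots,\nu_j}x_{\nu_1}\cdots x_{\nu_j}\,
\partial_{\nu_1}\cdots\partial_{\nu_j}a
$$
on $U$, and the right hand side is a polynomial. This proves Theorem
\ref{thm:covers}, and with it Theorem \ref{thm:classification}(1).\qed

\begin{thebibliography}{99}

\bibitem{BM90} V.V. Batyrev and Yu.I. Manin, Sur le nombre des points rationnels
de hauteur born\'e des vari\'et\'es alg\'ebriques. \emph{Math. Ann.}
\textbf{286} (1990), 27--43.

\bibitem{Beh06} R. Beheshti, Lines on projective hypersurfaces. \emph{J. reine
angew. Math.} \textbf{592} (2006), 1--21.

\bibitem{BLRT} R. Beheshti, B. Lehmann, E. Riedl and S. Tanimoto, Moduli spaces
of rational curves on Fano threefolds. \emph{Adv. Math.} \textbf{408} (2022).

\bibitem{BS08} R. Beheshti and J. Starr, Rational surfaces in index-one Fano
hypersurfaces. \emph{J. Algebraic Geom.} \textbf{17} (2008), 255--274.

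\bibitem{Bir62} B.J. Birch, Forms in many variables. \emph{Proc. Roy. Soc. Ser.
A} \textbf{265} (1962), 245--263.

\bibitem{BCHM} C. Birkar, P. Cascini, C.D. Hacon and J. McKernan, Existence of
minimal models for varieties of log general type. \emph{J. Amer. Math. Soc.}
\textbf{23} (2010), 405--468.

\bibitem{BL} T.D. Browning and D. Loughran, Varieties with too many rational
points. \emph{Math. Z.} \textbf{285} (2017), 1249--1267.

\bibitem{CG72} C.H. Clemens and P.A. Griffiths, The intermediate Jacobian of the
cubic threefold. \emph{Ann. of Math.} \textbf{95} (1972), 281--356.

\bibitem{FMT89} J. Franke, Yu.I. Manin and Y. Tschinkel, Rational points of
bounded height on Fano varieties. \emph{Invent. Math.} \textbf{95} (1989),
421--435.

\bibitem{Gao26} R. Gao, The geometric exceptional set for Fano threefolds.
arXiv:2610.23024.

\bibitem{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux
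coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}.
North-Holland, 1968.

\bibitem{HJ17} C.D. Hacon and C. Jiang, On Fujita invariants of subvarieties of
a uniruled variety. \emph{Algebr. Geom.} \textbf{4} (2017), 304--310.

\bibitem{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic
varieties}. Cambridge University Press, 1998.

\bibitem{LST} B. Lehmann, A.K. Sengupta and S. Tanimoto, Geometric consistency
of Manin's conjecture. \emph{Compos. Math.} \textbf{158} (2022), 1375--1427.

\bibitem{LT26} B. Lehmann and S. Tanimoto, A counterexample to Manin's
Conjecture for almost Fano varieties. arXiv:2611.08890.

\bibitem{Mum84} D. Mumford, \emph{Tata lectures on theta II}. Birkh\"auser,
1984.

\bibitem{Osa87} H. Osada, The Galois groups of the polynomials $X^n+aX^l+b$.
\emph{J. Number Theory} \textbf{25} (1987), 230--238.

\bibitem{Pey95} E. Peyre, Hauteurs et mesures de Tamagawa sur les vari\'et\'es
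de Fano. \emph{Duke Math. J.} \textbf{79} (1995), 101--218.

\bibitem{Pey03} E. Peyre, Points de hauteur born\'ee, topologie ad\'elique et
mesures de Tamagawa. \emph{J. Th\'eor. Nombres Bordeaux} \textbf{15} (2003),
319--349.

\bibitem{Rei72} M. Reid, \emph{The complete intersection of two or more
quadrics}. Ph.D. thesis, Cambridge, 1972.

\bibitem{Ter88} T. Terasoma, Complete intersections of hypersurfaces: the Fermat
case and the quadric case. \emph{Japan. J. Math.} \textbf{14} (1988), 309--384.

\bibitem{Zar00} Yu.G. Zarhin, Hyperelliptic Jacobians without complex
multiplication. \emph{Math. Res. Lett.} \textbf{7} (2000), 123--132.

\end{thebibliography}

\end{document}
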